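\documentclass[letterpaper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\type}[1]{\langle #1\rangle}

\title{A Normal Form for Mixed-State Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It has been known since 2000 that two pure quantum states can be converted into each other by local operations and classical communication only if they agree up to local changes of basis. We solve the corresponding problem for mixed states: every state is interconvertible with a unique finite ensemble of irreducible states. It follows that the criterion for pure states remains valid for all entangled states of two qubits and for almost all entangled states of any number of $d$-level systems.
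\end{abstract}

\noindent\textbf{Mathematics Subject Classification: }81P40, 81P45

\section{Introduction}

Entanglement is compared by means of \emph{local operations and classical communication (LOCC)}. A state shared by several parties is at least as entangled as another if the parties can turn the first into the second by acting on their own subsystems and exchanging classical messages \citep[see, e.g.,][]{HHHH09}. A basic question about this ordering is when two states are \emph{equally} entangled, i.e., when each can be turned into the other. For pure states, this happens if and only if they differ by local unitaries \citep{Niel99,Vida00,BPRST00}. Local unitary invariants therefore describe pure-state entanglement completely.

For mixed states, this criterion fails. All separable states are interconvertible, and a separable state can be attached to any state and removed again. The parties may also hold one of several states, together with a hidden label that they can read without doing damage. Labeled mixtures of pure states were studied by \citet{HHH98} and \citet{VWW04} in connection with reversible distillation, and \citet{LZFFL12} described mixed states that are as entangled as a maximally entangled pure state. To our knowledge, the general problem has remained open. The usual route through entanglement monotones is difficult, as no finite family of them decides convertibility of mixed states \citep{Gour05}.\footnote{Related problems have been studied for other kinds of processing. \citet{KoIm02} determine the operations that leave a family of states undisturbed when there is no locality constraint. \citet{ZhTe13} give conditions under which classical channels that simulate each other agree up to permutations.}

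A problem of the same shape was solved in game theory. \citet{BBS16} showed that any two \emph{weak saddles} of a zero-sum game, i.e., minimal subgames that dominate all other actions, agree up to permutations. They compose the domination maps that lead from either saddle to the other. If these maps are bijections, a closed chain of inequalities forces them to preserve all payoffs. If they are not, iterating them isolates a smaller dominating subgame, which contradicts minimality.

In this paper, we carry this argument over to entanglement. Conversion protocols take the place of domination maps, and local isometries take the place of bijections. We consider single copies of finite-dimensional states, with any number of parties, and allow conversions with arbitrarily small error. Unlike in games, a smallest representative need not be unique. We show that uniqueness is restored by admitting \emph{ensembles} of states. Every state is interconvertible with exactly one ensemble whose members cannot be broken down further, and this ensemble is a complete invariant.

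\section{Preliminaries}

Fix $n\ge 2$ parties. A \emph{system} is a tensor product $H=H_1\otimes\dots\otimes H_n$ of finite-dimensional Hilbert spaces. A \emph{state} $\rho$ is a positive semidefinite operator of trace one on a system, and $\rho^{(a)}$ denotes its marginal on $H_a$. The \emph{local support} of $\rho$ is the tensor product of the supports of its marginals. It contains the support of $\rho$. We write $\Pi_\rho$ for the projector onto the local support and call its rank the \emph{size} of $\rho$. A state is \emph{separable} if it is a mixture of product states, and \emph{entangled} otherwise.

Two states, possibly on different systems, are \emph{isomorphic}, denoted $\rho\cong\sigma$, if $\sigma=V\rho V^\dagger$ for some $V=V_1\otimes\dots\otimes V_n$ such that each $V_a$ is isometric on the support of $\rho^{(a)}$. For states on the same system, this means that they differ by a local unitary. An isomorphism class is called a \emph{type}. The types occurring on a given system are the orbits of a compact group and form a compact metric space. Finitely many systems can always be embedded in a common one.

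A \emph{protocol} from $H$ to $H'$ consists of finitely many rounds. In each round, one party applies operators $A_1,\dots,A_s$ with $\sum_j A_j^\dagger A_j=I$ to its current space and announces the outcome $j$. The party and the operators may depend on earlier outcomes, and all branches end in $H'$. Each branch is described by a product operator $L_j\colon H\to H'$. We have $\sum_j L_j^\dagger L_j=I$, and the \emph{output} on $\rho$ is $\sum_j L_j\rho L_j^\dagger$. Local ancillas, discarding, and random choices are all covered by this definition.

We say that $\rho$ can be \emph{converted} into $\rho'$ if $\rho'$ is a limit of outputs of protocols on $\rho$.\footnote{Thus we use the closure of LOCC, which also contains all protocols with infinitely many rounds \citep{CLMOW14}.} Two states are \emph{equivalent} if each can be converted into the other.

An \emph{ensemble} is a finite list of states $\rho_1,\dots,\rho_k$, its \emph{members}, with positive probabilities $p_1,\dots,p_k$. We identify it with the state $\bigoplus_i p_i\rho_i$, in which the space of each party is the direct sum of its spaces for the $k$ members. Every party can thus read the index $i$. Merging isomorphic members, or replacing a member by an equivalent state, yields an equivalent ensemble.

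We can now define the minimal objects. A state is \emph{reducible} if it is equivalent to an ensemble all of whose members have smaller size, and \emph{irreducible} otherwise. A \emph{normal form} of $\rho$ is an ensemble of pairwise non-isomorphic irreducible states that is equivalent to $\rho$. Induction on size shows that every state has a normal form, and that a reducible state has one in which all members have smaller size. Figure~\ref{fig:examples} gives examples.

\begin{figure}[htb]
\begin{align*}
\alpha&=\tfrac12\proj{00}+\tfrac12\proj{11} &
\beta&=\tfrac12\Phi+\tfrac12\Phi'\\
\gamma&=\tfrac12\Phi+\tfrac12\proj{02} &
\gamma'&=\tfrac12\Phi+\tfrac12\proj{20}
\end{align*}
\caption{Four reducible states of two parties. Here $\Phi$ and $\Phi'$ are the projectors onto $\ket{00}+\ket{11}$ and $\ket{02}+\ket{13}$. The state $\alpha$ is equivalent to a pure product state, and $\beta$ is equivalent to $\Phi$. The states $\gamma$ and $\gamma'$ are both equivalent to the ensemble that gives probability $\frac12$ each to $\Phi$ and to a pure product state. They have size six and are not isomorphic. By Theorem~\ref{thm:main}, no state equivalent to them has smaller size.}
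\label{fig:examples}
\end{figure}

We need to keep track of branches when passing to limits. To this end, we represent a protocol by the probability measure that puts mass $t_j=\tr(L_j^\dagger L_j)/\dim H$ on $L_j/\sqrt{t_j}$, for each $L_j\neq 0$. This is a measure on the compact set of product operators $K\colon H\to H'$ with $\tr K^\dagger K=\dim H$. An \emph{instrument} is a weak limit of such measures. The instruments from $H$ to $H'$ form a compact set, and each instrument $m$ satisfies
\begin{equation}\label{eq:complete}
\int K^\dagger K\,dm(K)=I.
\end{equation}
Instruments can be composed. The composition $m'm$ is determined by
\[
\int f\,d(m'm)=\iint f(K'K)\,dm'(K')\,dm(K)
\]
for all continuous $f$ with $f(tK)=t^2f(K)$ for $t\ge0$. For protocols, this amounts to running one after the other. The right-hand side is continuous in $(m,m')$, so $m'm$ is again an instrument.

For a state $\rho$, let $\rho_K=K\rho K^\dagger/\tr(K\rho K^\dagger)$, and let $\rho_K=0$ if the denominator vanishes. The \emph{outcome distribution} $m[\rho]$ is the distribution of $\rho_K$ when $K$ is drawn from $\tr(K\rho K^\dagger)\,dm(K)$. It depends continuously on $m$, and its mean is $\int K\rho K^\dagger\,dm(K)$. We say that $m$ \emph{takes} $\rho$ to this mean, and that $m$ \emph{fixes} $\rho$ if the mean is $\rho$. By compactness, $\rho$ can be converted into $\rho'$ if and only if some instrument takes $\rho$ to $\rho'$. A sample from $(m'm)[\rho]$ is obtained by drawing $\sigma$ from $m[\rho]$ and then drawing from $m'[\sigma]$.

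Finally, for a distribution $\mu$ of states, $\type{\mu}$ denotes the induced distribution of types, and $f(\mu)$ denotes the expectation of a function $f$. We use two functions, both of which depend only on the type. These are the \emph{local purity} $\varphi$ and the \emph{purity} $\pi$, given by
\[
\varphi(\sigma)=\sum_{a=1}^n\tr\big[(\sigma^{(a)})^2\big]
\qquad\text{and}\qquad
\pi(\sigma)=\tr\big[\sigma^2\big].
\]

\section{The Result}

This section shows that normal forms are unique. We need three lemmas. The first says that only the types of the outcomes matter.

\begin{lemma}\label{lem:relabel}
Let $m$ be an instrument, $\rho$ a state, and $\nu$ a distribution of states on some system with $\type{\nu}=\type{m[\rho]}$. Then $\nu=m'[\rho]$ for some instrument $m'$.
\end{lemma}

\begin{proof}
Embedding a system in a larger one is a protocol, and another protocol undoes the embedding on all states of the smaller system. We may therefore assume that $\nu$ and $m[\rho]$ live on the same system.

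Let $m_k$ be protocols converging to $m$. Then $\type{m_k[\rho]}$ converges weakly to $\type{\nu}$. Hence a run of $m_k$ on $\rho$, with outcome $\sigma_k$, can be coupled with a sample $\tau_k$ from $\nu$ so that the distance between their types tends to zero in probability. Choose finite sets $N_k$ of local unitaries that become dense as $k\to\infty$, and let $U_k\in N_k$ minimize $\|U_k\sigma_kU_k^\dagger-\tau_k\|$. Extend $m_k$ as follows. One party draws $U_k$ from its conditional distribution given the branch and announces it, and all parties apply their factors of $U_k$. The outcome distributions of the extended protocols converge to $\nu$, so any limit point of these protocols can serve as $m'$.
\end{proof}

Call an instrument $m$ \emph{isometric on} $\sigma$ if, for $m$-almost every $K$,
\[
\Pi_\sigma K^\dagger K\Pi_\sigma=\tr(K\sigma K^\dagger)\,\Pi_\sigma .
\]
If the trace is zero, this says that $K\Pi_\sigma=0$. If it is positive, then each tensor factor of $K$ is a multiple of an isometry on the support of the corresponding marginal, and so $\sigma_K\cong\sigma$.

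The second lemma says that all other instruments increase local purity. Its two steps adapt the majorization and determinant inequalities that \citet{GhGr07,GhGr08} established for bipartite pure states. In the absence of a tensor structure, the same phenomenon underlies the \emph{dark subspaces} of \citet{MaKu06}.

\begin{lemma}\label{lem:local}
For every instrument $m$ and state $\sigma$, we have $\varphi(m[\sigma])\ge\varphi(\sigma)$. If equality holds, then $m$ is isometric on $\sigma$.
\end{lemma}

\begin{proof}
We only use \eqref{eq:complete} and the fact that every $K$ is a product operator. Both properties survive restriction to the local support of $\sigma$, so we may assume that all marginals of $\sigma$ are invertible. Write $c_K=\tr(K\sigma K^\dagger)$ and fix a party $a$. Let $\lambda$ and $\lambda^K$ be the vectors of eigenvalues of $\sigma^{(a)}$ and $\sigma_K^{(a)}$, in decreasing order and padded with zeros, and let $\bar\lambda=\int c_K\lambda^K\,dm$.

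Let $\psi$ be a purification of $\sigma$. Consider its Schmidt decomposition between $H_a$ and everything else, and let $\psi_\ell$ be the sum of the $\ell$ largest terms. Since $K$ is a product operator, $K\psi_\ell$ has Schmidt rank at most $\ell$. Truncating the Schmidt decomposition gives a best approximation of a given rank, and therefore
\[
c_K\sum_{j>\ell}\lambda^K_j\le\|K\psi-K\psi_\ell\|^2 .
\]
Integrating and using \eqref{eq:complete}, we get $\sum_{j>\ell}\bar\lambda_j\le\sum_{j>\ell}\lambda_j$ for all $\ell$. Both vectors sum to one and $\lambda$ is decreasing, so summation by parts yields $\lambda\cdot(\bar\lambda-\lambda)\ge0$. Hence
\[
\int c_K\|\lambda^K\|^2\,dm-\|\lambda\|^2
=\int c_K\|\lambda^K-\lambda\|^2\,dm+2\,\lambda\cdot(\bar\lambda-\lambda)\ge0 .
\]
Summing over $a$ proves the inequality.

Now assume that equality holds. Then, for every party $a$, we have $\lambda^K=\lambda$ for almost every $K$ with $c_K>0$. Let $d=\dim H_a$ and write $K=A\otimes B$, where $A$ acts on $H_a$. Let $M=A^\dagger A$, and let $N$ be the marginal of $(I\otimes B)\sigma(I\otimes B)^\dagger$ on $H_a$. The operator $c_K\sigma_K^{(a)}=ANA^\dagger$ has the same nonzero eigenvalues as $MN$. Thus $\det M\det N=c_K^d\det\sigma^{(a)}$ for almost every $K$, including those with $c_K=0$. It follows that
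\begin{align*}
(\det\sigma^{(a)})^{1/d}
&=\int(\det M)^{1/d}(\det N)^{1/d}\,dm
\le\int\frac{\tr M}{d}\,(\det N)^{1/d}\,dm\\
&\le\Big(\det\int\frac{\tr M}{d}\,N\,dm\Big)^{1/d}
=(\det\sigma^{(a)})^{1/d}.
\end{align*}
The first inequality compares the geometric and arithmetic means of the eigenvalues of $M$. The second holds because $\det^{1/d}$ is homogeneous and concave on positive semidefinite $d\times d$ matrices. The final equality uses $\int\frac{\tr M}{d}B^\dagger B\,dm=I$, which follows from \eqref{eq:complete} by tracing out $H_a$.

Both inequalities are therefore tight. For almost every $K$ with $c_K>0$, we have $\det N>0$, so $M$ is a multiple of the identity. As this is true for every party, $K^\dagger K=c_KI$. These operators contribute $\int c_K\,dm\cdot I=I$ to \eqref{eq:complete}, so almost all remaining ones vanish.
\end{proof}

The third lemma provides an inequality in the opposite direction.

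\begin{lemma}\label{lem:global}
Let $\nu$ be a distribution of states with mean $\rho$, and let $m$ be isometric on $\nu$-almost every state. Then $\pi(m[\rho])\le\pi(\nu)$. If equality holds, then $\type{m[\rho]}=\type{\nu}$, and $K\sigma K^\dagger=\tr(K\sigma K^\dagger)\rho_K$ for $(m\times\nu)$-almost every pair $(K,\sigma)$.
\end{lemma}

\begin{proof}
Draw $(K,\sigma)$ from the probability measure $\tr(K\sigma K^\dagger)\,dm(K)\,d\nu(\sigma)$. Then $\sigma$ has distribution $\nu$, the state $\rho_K$ has distribution $m[\rho]$, and $\sigma_K\cong\sigma$ almost surely. Moreover, $\rho_K$ is the conditional expectation of $\sigma_K$ given $K$. Hence
\[
\pi(\nu)=\mathbb{E}\tr\big[\sigma_K^2\big]=\pi(m[\rho])+\mathbb{E}\tr\big[(\sigma_K-\rho_K)^2\big].
\]
In the case of equality, $\rho_K=\sigma_K\cong\sigma$ almost surely.
\end{proof}

With these lemmas in hand, we turn to the main theorem.

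\begin{theorem}\label{thm:main}
Let $\rho$ be a state with normal form $\bigoplus_{i=1}^k p_i\rho_i$.
\begin{enumerate}
\item[(i)] A state $\rho'$ with normal form $\bigoplus_{i=1}^{k'}p'_i\rho'_i$ is equivalent to $\rho$ if and only if $k=k'$ and, after renumbering, $p_i=p'_i$ and $\rho_i\cong\rho'_i$ for all $i$ (uniqueness).
\item[(ii)] The state $\rho$ is a finite mixture of states isomorphic to $\rho_1,\dots,\rho_k$, in which those isomorphic to $\rho_i$ have total weight $p_i$ and non-isomorphic ones have orthogonal local supports (decomposition).
\end{enumerate}
\end{theorem}

\begin{proof}
We first outline the argument. Among the instruments that fix a state, we pick one whose outcomes gain no local purity when the state is sent around any further cycle of conversions. These outcomes correspond to the periodic points of the iterated domination maps of \citet{BBS16}. A closed chain of inequalities shows that equivalent states lead to the same distribution of types. We then show that this distribution has finite support, that it is additive over ensembles, and that it coincides with every normal form.

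Call an instrument \emph{optimal} for $\rho$ if it maximizes $\varphi(m[\rho])$ among all instruments $m$ that fix $\rho$. These instruments form a nonempty compact set, so an optimal one exists.

\medskip
\textit{Step 1: An invariant.}
Let $\rho$ and $\rho'$ be equivalent. Let $u$ take $\rho$ to $\rho'$, and let $v$ take $\rho'$ to $\rho$. Let $m$ and $m'$ be optimal for $\rho$ and $\rho'$, and put $\mu=m[\rho]$, $\mu'=m'[\rho']$, and $\nu=(um)[\rho]$. The composition $vm'um$ fixes $\rho$. By Lemma~\ref{lem:local} and the optimality of $m$,
\[
\varphi(\mu)\le\varphi(\nu)\le\varphi\big((m'um)[\rho]\big)\le\varphi\big((vm'um)[\rho]\big)\le\varphi(\mu).
\]
All of these are equalities. By the first one, $u$ is isometric on $\mu$-almost every state, and so $\type{\nu}=\type{\mu}$. By the second one, $m'$ is isometric on $\nu$-almost every state. As $\nu$ has mean $\rho'$, Lemma~\ref{lem:global} gives
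\[
\pi(\mu')\le\pi(\nu)=\pi(\mu).
\]
Exchanging the roles of $\rho$ and $\rho'$ gives the reverse inequality. We are thus in the equality case of Lemma~\ref{lem:global}, and $\type{\mu'}=\type{\nu}=\type{\mu}$.

Taking $\rho'=\rho$ shows that $\type{m[\rho]}$ does not depend on the choice of the optimal instrument $m$. We denote it by $\val(\rho)$. We have just seen that $\val$ is constant on equivalence classes.

\medskip
\textit{Step 2: Finitely many types.}
Apply Step~1 with $\rho'=\rho$, $m'=m$, and the trivial protocols $u$ and $v$, so that $\nu=\mu$. By Lemma~\ref{lem:global} and Fubini's theorem, $\mu$-almost every $\sigma$ has the following property. For $m$-almost every $K$,
\begin{equation}\tag{$\ast$}
\Pi_\sigma K^\dagger K\Pi_\sigma=c\,\Pi_\sigma
\quad\text{and}\quad
K\sigma K^\dagger=c\,\rho_K,
\qquad\text{where }c=\tr(K\sigma K^\dagger).
\end{equation}
Since $\mu$ has mean $\rho$, the support of $\mu$-almost every $\sigma$ is also contained in that of $\rho$. Call $\sigma$ \emph{good} if it has both properties.

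If $\sigma$ is good, then almost every $K$ satisfies $K\Pi_\sigma=0$ or $\rho_K\cong\sigma$. Hence, if $\sigma$ and $\tau$ are good and not isomorphic, almost every $K$ annihilates one of their local supports. By \eqref{eq:complete},
\[
\Pi_\sigma\Pi_\tau=\int\Pi_\sigma K^\dagger K\Pi_\tau\,dm=0 .
\]
As the system has finite dimension, the good states have only finitely many types. We may therefore regard $\val(\rho)$ as an ensemble of pairwise non-isomorphic states. In finite dimension, the mean of a distribution lies in the convex hull of any set of full measure. Applying this to each type separately shows that $\rho$ has the decomposition described in (ii) with respect to the ensemble $\val(\rho)$.

The state $\rho$ is equivalent to this ensemble. Indeed, let $\eta$ be the outcome distribution obtained by reading the index of the ensemble. The mean of $\eta$ is the ensemble, the mean of $\mu$ is $\rho$, and $\type{\eta}=\type{\mu}$. Lemma~\ref{lem:relabel} provides conversions in both directions.

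The local support of a good state is contained in that of $\rho$. If the two coincide for some good state, then $m$ is isometric on $\rho$ by ($\ast$), and almost all outcomes are isomorphic to $\rho$. Writing $\delta_\rho$ for the point mass at the type of $\rho$, we obtain the following alternative:
\begin{equation}\label{eq:alternative}
\text{either $\val(\rho)=\delta_\rho$, or all members of $\val(\rho)$ have smaller size than $\rho$.}
\end{equation}

\medskip
\textit{Step 3: Additivity.}
We claim that every ensemble $\omega=\bigoplus_jq_j\omega_j$ satisfies
\begin{equation}\label{eq:additive}
\val(\omega)=\sum_jq_j\val(\omega_j).
\end{equation}
Let $m$ be optimal for $\omega$. Reading the index $j$ fixes $\omega$, so by Lemma~\ref{lem:local} we may append this measurement to $m$ without losing optimality. Almost every outcome then lies in a single summand. Hence $m[\omega]=\sum_jq_j\mu_j$, where $\mu_j$ is a distribution on the $j$th summand with mean $\omega_j$.

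Integrating the second equation of ($\ast$), applied to $\omega$, over $\mu_j$ shows that $K\omega_jK^\dagger$ is a multiple of $\omega_K$ for almost every $K$. If $(K,\sigma)$ is drawn from $\tr(K\sigma K^\dagger)\,dm(K)\,d\mu_j(\sigma)$, we therefore have $(\omega_j)_K=\omega_K\cong\sigma$ almost surely. Thus $\type{m[\omega_j]}=\type{\mu_j}$. By Lemma~\ref{lem:relabel}, $\mu_j$ is the outcome distribution of some instrument on $\omega_j$, and this instrument fixes $\omega_j$. Consequently, $\varphi(\mu_j)\le\varphi(m_j[\omega_j])$, where $m_j$ is optimal for $\omega_j$.

Now consider the instrument in which all parties read their index, apply $m_j$ if they all find $j$, and do nothing otherwise. It fixes $\omega$, and its outcome distribution is $\sum_jq_j\,m_j[\omega_j]$. Its expected local purity is at least $\sum_jq_j\varphi(\mu_j)=\varphi(m[\omega])$. It is therefore optimal, which proves \eqref{eq:additive}.

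\medskip
\textit{Step 4: Normal forms.}
Every state $\sigma$ is equivalent to $\val(\sigma)$. If $\sigma$ is irreducible, this rules out the second case of \eqref{eq:alternative}, so $\val(\sigma)=\delta_\sigma$. For any normal form $\bigoplus_ip_i\rho_i$ of $\rho$, Steps~1 and~3 now give
\[
\val(\rho)=\sum_ip_i\val(\rho_i)=\sum_ip_i\delta_{\rho_i}.
\]
Since equivalent states have the same invariant, their normal forms agree as claimed in~(i). The converse implication is immediate. Statement~(ii) was established in Step~2.
\end{proof}

Theorem~\ref{thm:main} allows us to speak of \emph{the} normal form of a state. The equivalence classes of states correspond bijectively to the finitely supported probability distributions on types of irreducible states. By part~(ii), the number of members of the normal form of $\rho$ is at most the rank of $\rho$. Moreover, $\rho$ can be recovered from its normal form exactly and without communication, using only shared randomness and local isometries.

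\section{Consequences and Remarks}

Two irreducible states are equivalent only if they are isomorphic. Every criterion for irreducibility therefore extends the range of the classical theorem. We start by recovering that theorem.

\begin{corollary}[\citealp{BPRST00}]\label{cor:pure}
Two pure states are equivalent if and only if they are isomorphic.
\end{corollary}

\begin{proof}
A pure state is not a mixture of other states. By Theorem~\ref{thm:main}(ii), it is isomorphic to the only member of its normal form. Now apply part~(i).
\end{proof}

A state is \emph{genuinely entangled} if it is not a mixture of states each of which is a product across some bipartition of the parties. For two parties, this simply means that it is entangled. The \emph{Schmidt number} of a bipartite state is the least $r$ for which the state is a mixture of pure states of Schmidt rank at most $r$.

\begin{corollary}\label{cor:lu}
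Let $\rho$ and $\rho'$ be states on $H$, and suppose that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $H=(\mathbb{C}^2)^{\otimes n}$ and $\rho$ is genuinely entangled.
\item[(b)] $H=\mathbb{C}^d\otimes\mathbb{C}^d$ and $\rho$ has Schmidt number $d$.
\item[(c)] $H=(\mathbb{C}^d)^{\otimes n}$, and $\rho$ is entangled and lies outside a fixed set of Lebesgue measure zero.
\end{enumerate}
Then $\rho$ and $\rho'$ are equivalent if and only if they differ by a local unitary.
\end{corollary}

\begin{proof}
It suffices to show that $\rho$ is irreducible and has size $\dim H$. Any equivalent state $\rho'$ on $H$ then has normal form $\rho$, whose only member is not smaller than $\rho'$. So $\rho'$ is irreducible as well, and $\rho'\cong\rho$.

If $\rho$ is reducible or has size less than $\dim H$, then by Theorem~\ref{thm:main}(ii) it is a mixture of states that each have a singular marginal. In case~(a), such a state is a product between one qubit and the rest. In case~(b), it has Schmidt number less than $d$. This settles the first two cases.

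For (c), we may assume that $\rho$ is invertible and has simple eigenvalues. Suppose that $\rho$ is entangled and reducible, and let $m$ be optimal for $\rho$. Define the Hermitian operator
\[
X=\int K^\dagger\rho_KK\,dm .
\]
For every good state $\sigma$, ($\ast$) gives $\rho_KK\Pi_\sigma=K\sigma$ for almost every $K$, and hence $X\Pi_\sigma=\sigma$. It follows that $X$ commutes with $\Pi_\sigma$ and with $\sigma$. As $\rho$ is a mixture of good states, $X$ commutes with $\rho$, so every eigenprojector of $X$ is a sum of eigenprojectors of $\rho$.

Since $\rho$ is entangled, some good state $\sigma$ is not a multiple of $\Pi=\Pi_\sigma$. Since $\rho$ is reducible, $\Pi\ne I$. The operator $X$ has at least two eigenvalues on the range of $\Pi$. Thus some sum $P$ of eigenprojectors of $\rho$ commutes with $\Pi$ and satisfies $0\ne P\Pi\ne\Pi$.

We count the parameters of projectors $P$ with this property. Let $D=d^n$. Number the parties so that the factors of $\Pi$ have ranks $e_1\ge\dots\ge e_n$, and let $e=e_1\cdots e_n<D$. Let $r_1$ and $r_2$ be the ranks of $P\Pi$ and $P(I-\Pi)$, so that $0<r_1<e$, and let $r=r_1+r_2$. For fixed ranks, the pairs $(\Pi,P)$ form a manifold whose real dimension is twice
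\[
\sum_ae_a(d-e_a)+r_1(e-r_1)+r_2(D-e-r_2).
\]
The projectors of rank $r$ form a manifold of real dimension $2r(D-r)$, and
\begin{align*}
r(D-r)-r_1(e-r_1)-r_2(D-e-r_2)
&=r_1(D-e-r_2)+r_2(e-r_1)\ \ge\ D-e\\
&=\sum_a e_1\cdots e_{a-1}\,d^{\,n-a}(d-e_a)\ >\ \sum_ae_a(d-e_a).
\end{align*}
For the last step, note that $e_1\cdots e_{a-1}d^{\,n-a}\ge e_a$ for all $a$, with strict inequality for the first $a$ such that $e_a<d$. The projectors in question therefore form a null set among those of rank $r$. Lebesgue measure on states is unitarily invariant, so for a random state, the sum of the eigenprojectors with any prescribed set of indices is uniformly distributed. Hence the states that admit such a $P$ form a null set.
\end{proof}

For two qubits, this gives an explicit classification. The separable states form one equivalence class, and every other class is a single local unitary orbit. These orbits are distinguished by the polynomial invariants of \citet{Makh02}.

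Three remarks on the scope of the result are in order.

\begin{remark}
A \emph{separable operation} is an arbitrary finite family of product operators $L_j$ with $\sum_jL_j^\dagger L_j=I$. Our proofs apply unchanged if such families are used in place of protocols, with equivalence and irreducibility redefined accordingly. For the states in Corollaries~\ref{cor:pure} and~\ref{cor:lu}, this larger class of operations thus creates no new equivalences.
\end{remark}

\begin{remark}
One may insist that conversions be exact and take finitely many rounds. The condition in Theorem~\ref{thm:main}(i) remains necessary for this stricter equivalence, and both corollaries hold as stated. We have not shown that the condition remains sufficient for reducible states, because the conversion of a state into its normal form is obtained as a limit.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns a single copy of a state, or a fixed number of copies. It does not decide which states can be distilled reversibly at an asymptotic rate, which is the question studied by \citet{VWW04}. Nor does it provide an algorithm for computing the normal form of a given state.
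\end{remark}

\end{document}
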